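\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{const}[theorem]{Construction}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\newcommand{\zz}{\mathbb{Z}}

\title{A short greedy proof for the extensible No-Three-In-Line problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extensible No-Three-In-Line problem asks for a single subset of $\zz^2$ that has no collinear triple and has many points in every grid $[1,n]^2$. Nagy, Nagy and Woodroofe obtained $\Theta(n/\log^{1+\varepsilon}n)$ points by combining modular parabolas, and Ghosal obtained $\Omega(n/\sqrt{\log n})$ points by a random construction. We derive both results from one deterministic greedy procedure, whose analysis consists of two elementary counts.
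\end{abstract}

\section{Introduction}

A planar point set is in \emph{general position} if every line contains at most two of its points. The No-Three-In-Line problem of Dudeney \cite{Dudeney} asks for the largest such subset of the $n\times n$ grid. Looking at the rows gives the upper bound $2n$. The modular parabola of Erd\H{o}s (see \cite{Roth}) has $n-o(n)$ points, and the modular hyperbola construction of Hall, Jackson, Sudbery and Wild \cite{HJSW} has $\frac32n-o(n)$. Both depend on a prime chosen according to $n$. Erde \cite[Problem 5]{Erde} asked what happens when one set has to serve for all $n$.

\begin{question}\label{que:Erde}
Does every set $S\subseteq\zz^2$ in general position satisfy
\[
\liminf_{n\to\infty}\frac{|S\cap[1,n]^2|}{n}=0\,?
\]
\end{question}

To our knowledge the question is open. G\'abriel, J\'anosik, Melj\'an and N\'ador \cite{GJMN} showed that the lower limit is always less than $1.794$. In the other direction, Aichholzer, Eppstein and Hainzl \cite{AEH} proved that a maximal subset of the grid in general position has $\Omega(n^{2/3})$ points. As noted in \cite{NNW}, this gives an infinite set with the same growth. The first nearly linear bound was the following.

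\begin{theorem}[Nagy, Nagy and Woodroofe \cite{NNW}]\label{thm:NNW}
For every $\varepsilon>0$, some set $S\subseteq\zz^2$ in general position satisfies
\[
|S\cap[1,n]^2|=\Theta(n/\log^{1+\varepsilon}n).
\]
In particular, $\displaystyle\liminf_{n\to\infty}\frac{|S\cap[1,n]^2|}{n/\log^{1+\varepsilon}n}>0$.
\end{theorem}

Their proof arranges modular parabolas along a concave curve, estimates the slopes of the lines that meet two of them, and averages over translates to limit the number of points that must be deleted. Ghosal \cite{Ghosal} later gave a shorter argument, which also raises the lower bound to $\Omega(n/\sqrt{\log n})$. He samples points independently, with probabilities that depend on the dyadic scale, and deletes a point from each collinear triple. To control all scales at once, he estimates both the expectation and the variance of the number of collinear triples.

The purpose of this note is to show that a greedy procedure suffices. It needs no primes, no randomness and no deletion, and it lets us prescribe the growth of the set. Write $H_n=1+\frac12+\dots+\frac1n$.

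\begin{theorem}\label{thm:main}
Let $f$ be a nondecreasing function on the positive integers with $0\le f(n)\le n/(8\sqrt{H_n})$ for all $n$. Then some set $S\subseteq\zz^2$ in general position satisfies
\[
f(n)\le|S\cap[1,n]^2|\le f(2n)+1\qquad\text{for all }n\ge1.
\]
\end{theorem}

Both Theorem~\ref{thm:NNW} and Ghosal's bound follow by choosing $f$.

The idea is as follows. A new point must avoid the lines spanned by the earlier points, and it creates new lines that all later points must avoid. We therefore add one rule to the obvious greedy procedure: a point is rejected if its lines to the earlier points would cover too much of the grid. Few points are rejected by this rule, and as long as we obey it, few points are covered. So there is always room for another point.

Counting lattice points on lines according to their primitive direction is standard. It appears in the work of Guy and Kelly \cite{GK} and in \cite{AEH,Ghosal,NNW}, and the harmonic sum in Lemma~\ref{lem:blue} is the one that arises in \cite{Ghosal,GK,NNW}. Keeping an auxiliary sum small during a sequence of choices is in the spirit of the method of conditional expectations \cite{AS}. Our contribution is the rejection rule and the resulting proof, which uses no result from these works.

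Section~\ref{sec:prelim} fixes notation and records two facts about lattice lines. Section~\ref{sec:proof} proves Theorems~\ref{thm:main} and~\ref{thm:NNW}. Section~\ref{sec:lex} compares our procedure with the lexicographic one of \cite{NNW}.

\section{Preliminaries}\label{sec:prelim}

\begin{nota}
We write $[1,x]^2$ for the set of lattice points with both coordinates between $1$ and $x$. Logarithms are natural, so $1\le H_n\le1+\log n$.

A line through two lattice points has a direction vector $(a,b)$ with coprime integer entries, unique up to sign. The \emph{height} of the line is $\max(|a|,|b|)$. For distinct lattice points $P$ and $Q$, we write $h(P,Q)$ for the height of the line $PQ$.
\end{nota}

\begin{claim}\label{claim:lines}
Let $Q\in[1,n]^2$, and let $k$ be a positive integer.
\begin{enumerate}
\item At most $4k$ lines of height $k$ pass through $Q$.
\item Each of them contains fewer than $n/k$ points of $[1,n]^2$ other than $Q$. In particular, it contains none if $k\ge n$.
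\end{enumerate}
\end{claim}

\begin{proof}
There are $(2k+1)^2-(2k-1)^2=8k$ integer vectors $(a,b)$ with $\max(|a|,|b|)=k$, and opposite vectors give the same line. This proves the first part. Along a line of height $k$, one of the two coordinates advances by $k$ from each lattice point to the next. Hence the line has at most $1+(n-1)/k$ points in $[1,n]^2$, one of which is $Q$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Construction}

Fix $f$ as in Theorem~\ref{thm:main}. We build a list $P_1,P_2,\dots$ of lattice points. Once $P_1,\dots,P_m$ have been chosen, we give every other lattice point $P$ the \emph{weight}
\[
w_m(P)=\sum_{i=1}^m\frac1{h(P,P_i)}.
\]
By Claim~\ref{claim:lines}, when all these points lie in $[1,n]^2$, the lines from $P$ to $P_1,\dots,P_m$ cover at most $n\,w_m(P)$ points of the grid besides $P$.

\begin{const}\label{const:main}
Start with the empty list, and carry out stages $n=1,2,\dots$ in turn. In stage $n$, with current list $P_1,\dots,P_m$, call a point $P\in[1,n]^2$
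\begin{itemize}
\item \emph{red} if it is in the list or lies on a line through two points of the list;
\item \emph{blue} if it is not red and $w_m(P)>\sqrt{H_n}$.
\end{itemize}
If $m<f(n)$, append to the list a point of $[1,n]^2\setminus[1,n/2]^2$ that is neither red nor blue, update the colors, and repeat. If $m\ge f(n)$, go on to stage $n+1$.
\end{const}

The color names are borrowed from \cite{NNW}, where blue has a different meaning. We exclude $[1,n/2]^2$ only to obtain the upper bound in Theorem~\ref{thm:main}.

We must show that a point to append always exists.

\subsection{Red points and blue points}

Consider any moment of stage $n$, with current list $P_1,\dots,P_m$. These points lie in $[1,n]^2$. Each was appended in some stage $n'\le n$ and was neither red nor blue at the time. Since $H_{n'}\le H_n$, we have
\begin{equation}\label{eq:light}
w_{j-1}(P_j)\le\sqrt{H_n}\qquad\text{for }1\le j\le m.
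\end{equation}

\begin{lemma}\label{lem:red}
There are at most $2mn\sqrt{H_n}$ red points.
\end{lemma}

\begin{proof}
For each red point there is an index $j\le m$ such that the point equals $P_j$ or lies on a line $P_iP_j$ with $i<j$. By Claim~\ref{claim:lines} and \eqref{eq:light}, a given $j$ accounts for at most
\[
1+\sum_{i<j}\frac{n}{h(P_i,P_j)}=1+n\,w_{j-1}(P_j)\le2n\sqrt{H_n}
\]
red points. Now sum over $j$.
\end{proof}

\begin{lemma}\label{lem:blue}
There are at most $4mn\sqrt{H_n}$ blue points.
\end{lemma}

\begin{proof}
Fix $i\le m$, and group the other points $P$ of the grid by the value $k=h(P,P_i)$. Claim~\ref{claim:lines} gives
\[
\sum_{P\in[1,n]^2\setminus\{P_i\}}\frac1{h(P,P_i)}\le\sum_{k=1}^{n}4k\cdot\frac nk\cdot\frac1k=4nH_n.
\]
Summing over $i$, we see that the grid points outside the list have total weight at most $4mnH_n$. Each blue point contributes more than $\sqrt{H_n}$ to this total, and the bound follows.
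\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:NNW}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Whenever Construction~\ref{const:main} asks for a new point, we have $m<f(n)\le n/(8\sqrt{H_n})$. By Lemmas~\ref{lem:red} and~\ref{lem:blue}, the number of red or blue points is then at most
\[
6mn\sqrt{H_n}<\tfrac34n^2\le\bigl|[1,n]^2\setminus[1,n/2]^2\bigr|.
\]
So the required point exists, and every stage can be completed.

Let $S$ be the set of all points that are ever appended. No point is red when it is appended, so the points are distinct and $S$ is in general position. As $f$ is nondecreasing, stage $n$ ends with exactly $\lceil f(n)\rceil$ points in the list, all of them in $[1,n]^2$. Every point appended after stage $2n$ lies outside $[1,n]^2$. Hence
\[
\lceil f(n)\rceil\le|S\cap[1,n]^2|\le\lceil f(2n)\rceil.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NNW}]
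Put $f(n)=n/\log^{1+\varepsilon}n$ for $n\ge n_0$, and $f(n)=0$ for $n<n_0$. If $n_0=n_0(\varepsilon)$ is large enough, then $f$ is nondecreasing, and $f(n)\le n/(8\sqrt{H_n})$ because $H_n\le1+\log n$. For $n\ge n_0$ we also have $f(2n)\le2f(n)$, so the set given by Theorem~\ref{thm:main} satisfies
\[
\frac{n}{\log^{1+\varepsilon}n}\le|S\cap[1,n]^2|\le\frac{2n}{\log^{1+\varepsilon}n}+1.\qedhere
\]
\end{proof}

The same argument, with $f(n)=n/(9\sqrt{\log n})$ for large $n$, gives a set in general position with $|S\cap[1,n]^2|=\Theta(n/\sqrt{\log n})$. This recovers Ghosal's theorem.

\section{Comparison with the lexicographic construction}\label{sec:lex}

The proof allows any choice among the uncolored points of $[1,n]^2\setminus[1,n/2]^2$. Taking the lexicographically first one makes Construction~\ref{const:main} a deterministic algorithm that never revises a choice.

The lexicographic greedy constructions of \cite{NNW} also add one point at a time, but they have no counterpart of our blue points. On the basis of computer experiments, Nagy, Nagy and Woodroofe conjecture that those constructions have linear growth, which would answer Question~\ref{que:Erde} in the negative. Our analysis depends on \eqref{eq:light}, so it does not apply to them, and it leaves both their conjecture and Erde's question unresolved.

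\end{document}
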